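\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

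\begin{document}

\title[Adjoint Jordan blocks in types $B_\ell$ and $D_\ell$]{Adjoint Jordan blocks for simple algebraic groups of types $B_{\ell}$ and $D_{\ell}$ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a simple algebraic group $G$ with Lie algebra $\g$, a unipotent element $u \in G$, and a nilpotent element $e \in \g$. After Korhonen's work on type $C_\ell$, the Jordan normal forms of $\Ad(u)$ and $\ad(e)$ were left undetermined only for types $B_\ell$ and $D_\ell$ in characteristic two.

We determine them in these types, for all $u$ and $e$ and for every isogeny type, including the half-spin groups. The answer is obtained from the Jordan normal form on the exterior square of the natural module, by an explicit change to at most four blocks. This completes the description of adjoint Jordan blocks for simple algebraic groups in all characteristics.
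\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, and let $\g$ be the Lie algebra of a simple algebraic group $G$ over $K$. Our subject is a pair of problems on the adjoint action, formulated by Korhonen in \cite{KorC}.

\begin{prob}\label{prob:u}
Find the Jordan block sizes of $\Ad(u)$ for each unipotent $u \in G$.
\end{prob}

\begin{prob}\label{prob:e}
Find the Jordan block sizes of $\ad(e)$ for each nilpotent $e \in \g$.
\end{prob}

For exceptional groups the answers are given by the tables of Lawther \cite{Law} and Stewart \cite{Stew}, supplemented for adjoint groups by \cite[Lemma 3.1]{KST}. Type $A_\ell$ was settled in \cite{KorU,KorN}. Outside characteristic two, the other classical groups reduce to exterior and symmetric squares \cite[Remark 3.5]{KorN}. The main theorems of \cite{KorC} deal with type $C_\ell$ in characteristic two, and leave open types $B_\ell$ and $D_\ell$ in characteristic two.

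In these last two types, the group $\SO(V)$ is covered by results on exterior squares \cite{GL,KorSq}. In type $D_\ell$, the Jordan blocks of unipotent elements on the non-trivial composition factor of $\g$ follow from \cite[Theorem B]{KorH}. We know of no general solution for the spin groups, the half-spin groups, or the adjoint groups of type $D_\ell$. We give one here for all of these groups. With the work just cited, this solves Problems \ref{prob:u} and \ref{prob:e} for every simple algebraic group.
\begin{center}\emph{From now on $K$ has characteristic two.}\end{center}

Let $G_{sc} = \Spin(V)$, with Lie algebra $\g_{sc}$. Here either $\dim V = 2\ell+1$ with $\ell \geq 2$ (type $B_\ell$), or $\dim V = 2\ell$ with $\ell \geq 3$ (type $D_\ell$). A central isogeny $G_{sc} \to G$ is bijective on unipotent elements, and its differential is bijective on nilpotent elements \cite[Lemma 2.3]{KST}. So we may take $u \in G_{sc}$ and $e \in \g_{sc}$, and regard $\g$ as a $G_{sc}$-module.

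Besides $G_{sc}$ and $\SO(V)$, the possibilities for $G$ are the adjoint group of type $D_\ell$, and the two half-spin groups of type $D_\ell$ for even $\ell$. We have $\so(V) \cong \wedge^2 V$, and in type $D_\ell$ the Lie algebra of the adjoint group is dual to $\g_{sc}$ (Lemmas \ref{lem:models} and \ref{lem:dual}). Hence two modules remain: $\g_{sc}$, and the Lie algebra $\g_{hs}$ of a half-spin group. \emph{Any statement about $\g_{hs}$ presupposes type $D_\ell$ with $\ell$ even.} We describe both modules in terms of $\wedge^2 V$, whose Jordan blocks are recalled in Section \ref{sec:tensor}.

Write $J_d$ for a Jordan block of size $d$, with $J_0 = 0$. The Jordan normal form of $u$ or $e$ on a module $M$ will be recorded as a formal sum $[M]$ of blocks. For $d \geq 1$ put
$$\Delta_d = J_d - J_{d-1}.$$
Thus adding $\Delta_d$ replaces a block of size $d-1$ by one of size $d$, and subtracting $\Delta_d$ does the opposite. The largest power of two dividing an integer $n > 0$ is denoted by $(n)_2$.

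By Hesselink's classification \cite{Hes}, a unipotent element $u$ gives an orthogonal decomposition
\begin{equation}\label{eq:udec}
V = \sum_{i} W(m_i) \perp \sum_{1 \leq j \leq s} V(2k_j) \perp R,
\end{equation}
where $R$ is the radical of the bilinear form (so $R = 0$ in type $D_\ell$). The element $u$ has two blocks of size $m$ on $W(m)$, and one block of size $2k$ on $V(2k)$; see Section \ref{sec:uclass}. Let $a$ be the smallest of all the numbers $(m_i)_2$ and $(k_j)_2$. Let $b$ be the largest of the $(k_j)_2$, with $b = 0$ if $s = 0$. We call $u$ \emph{balanced} if
$$s > 0, \qquad (k_j)_2 = b \text{ for all } j, \qquad (m_i)_2 > b \text{ for all } i.$$
For the half-spin groups we also need the numbers
$$a' = \begin{cases} a & \text{if } \ell/a \text{ is even,} \\ a-1 & \text{otherwise,} \end{cases} \qquad
b' = \begin{cases} b+1 & \text{if } \#\{j : (k_j)_2 = b\} \text{ is even,} \\ b+2 & \text{otherwise.} \end{cases}$$

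\begin{theorem}\label{thm:u}
Let $u \in G_{sc}$ be unipotent, with decomposition \eqref{eq:udec}.
\begin{enumerate}[\normalfont (i)]
\item If $u$ is balanced, then $[\g] = [\wedge^2 V]$ for every isogeny type.
\item If $u$ is not balanced, then $[\g_{sc}] = [\wedge^2 V] + \Delta_{b+1} - \Delta_a$.
\item If $u$ is not balanced and $s > 0$, then $[\g_{hs}] = [\g_{sc}] + \Delta_{b'} - \Delta_{a'}$.
\end{enumerate}
\end{theorem}

For a nilpotent element $e$, Hesselink's decomposition has the form
\begin{equation}\label{eq:edec}
V = \sum_{i} W(m_i) \perp \sum_{1 \leq j \leq s} W_{k_j}(n_j) \perp D(d), \qquad \frac{n_j+1}{2} < k_j \leq n_j,
\end{equation}
where $D(d)$ is present only in type $B_\ell$. The element $e$ has two blocks of size $m$ on $W(m)$ and on $W_k(m)$, and blocks of sizes $d$ and $d-1$ on $D(d)$; see Section \ref{sec:eclass}. For nilpotent elements we define $a$, $b$ and $a'$ as follows, ignoring $d$ in type $D_\ell$.
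\begin{itemize}
\item $a$ is the largest power of two that divides every $m_i$, every $n_j$, and $d(d-1)$. We put $a' = a$.
\item $b$ is the first of the numbers $1, 2, 4, \ldots$ that has no multiple in any of the open intervals $(n_j - k_j, k_j)$ and $(0,d)$.
\end{itemize}

\begin{theorem}\label{thm:e}
Let $e \in \g_{sc}$ be nilpotent, with decomposition \eqref{eq:edec}.
\begin{enumerate}[\normalfont (i)]
\item We have $[\g_{sc}] = [\wedge^2 V] + \Delta_b - \Delta_a$.
\item If $s > 0$, then $[\g_{hs}] = [\wedge^2 V] + 2(\Delta_b - \Delta_a)$.
\end{enumerate}
\end{theorem}

Call a unipotent or nilpotent element $x$ \emph{split} if its decomposition is $V = \sum_i W(m_i) \perp R$, where $R = D(1)$ for nilpotent elements in type $B_\ell$. The two theorems cover everything except the action of split elements on $\g_{hs}$. For these the two half-spin groups can behave differently.

Fix a half-spin group, and number the simple roots in the Bourbaki manner so that the fundamental coweight $\varpi_\ell^\vee$ is a cocharacter of this group. A split element is conjugate into a standard Levi subgroup of type $A_{\ell-1}$, or into its Lie algebra. We call it \emph{positive} if this holds for the Levi subgroup obtained by deleting $\alpha_\ell$, and \emph{negative} if it holds for the one obtained by deleting $\alpha_{\ell-1}$. An element may be both.

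\begin{theorem}\label{thm:split}
Let $x$ be a split unipotent or nilpotent element. Then
$$[\g_{hs}] = \begin{cases}
[\g_{sc}] & \text{if } \ell \equiv 2 \pmod 4, \\
[\g_{sc}] + \Delta_1 - \Delta_{a'} & \text{if } 4 \mid \ell \text{ and } x \text{ is positive,} \\
[\wedge^2 V] & \text{if } 4 \mid \ell \text{ and } x \text{ is negative.}
\end{cases}$$
\end{theorem}

The proofs also yield the Jordan blocks on the derived subalgebra of $\g$; see Proposition \ref{prop:derived}.

\begin{example}\label{ex:tables}
Tables \ref{tab:u} and \ref{tab:e} show what the theorems give for the non-trivial classes in type $D_4$. Exponents are multiplicities, and a subscript $\pm$ marks a positive or negative class. Triality provides a check. It permutes $\SO_8$ and the two half-spin groups, and in each table it permutes rows 2--4 and rows 7--9. As a second check, for $B_2 = C_2$ our formulas reproduce the entries for $\g_{sc}$ and $\g_{ad}$ in \cite[Tables 1 and 2]{KorC}.
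\end{example}

\begin{table}[!htbp]
\centering\small
\caption{Jordan block sizes of unipotent elements in type $D_4$.}\label{tab:u}
\begin{tabular}{llllll}
\hline
$V$ & $\so(V)$ & $\g_{sc}$ & $\g_{hs}$ & $a$ & $b$ \\ \hline
$W(1)^2 \perp W(2)$ & $1^8,2^{10}$ & $1^8,2^{10}$ & $1^8,2^{10}$ & 1 & 0 \\
$W(2)^2_+$ & $1^4,2^{12}$ & $1^6,2^{11}$ & $1^8,2^{10}$ & 2 & 0 \\
$W(2)^2_-$ & $1^4,2^{12}$ & $1^6,2^{11}$ & $1^4,2^{12}$ & 2 & 0 \\
$W(1)^2 \perp V(2)^2$ & $1^8,2^{10}$ & $1^6,2^{11}$ & $1^4,2^{12}$ & 1 & 1 \\
$W(2) \perp V(2)^2$ & $1^4,2^{12}$ & $1^4,2^{12}$ & $1^4,2^{12}$ & 1 & 1 \\
$W(1) \perp W(3)$ & $1^2,3^6,4^2$ & $1^2,3^6,4^2$ & $1^2,3^6,4^2$ & 1 & 0 \\
$W(4)_+$ & $2^2,4^6$ & $1,2^2,3,4^5$ & $1^2,2^3,4^5$ & 4 & 0 \\
$W(4)_-$ & $2^2,4^6$ & $1,2^2,3,4^5$ & $2^2,4^6$ & 4 & 0 \\
$W(1) \perp V(2) \perp V(4)$ & $1^2,2^3,4^5$ & $1,2^2,3,4^5$ & $2^2,4^6$ & 1 & 2 \\
$V(4)^2$ & $2^2,4^6$ & $2^2,4^6$ & $2^2,4^6$ & 2 & 2 \\
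$V(2) \perp V(6)$ & $1^2,6^3,8$ & $1^2,6^3,8$ & $1^2,6^3,8$ & 1 & 1 \\ \hline
\end{tabular}
\end{table}

\begin{table}[!htbp]
\centering\small
\caption{Jordan block sizes of nilpotent elements in type $D_4$.}\label{tab:e}
\begin{tabular}{llllll}
\hline
$V$ & $\so(V)$ & $\g_{sc}$ & $\g_{hs}$ & $a$ & $b$ \\ \hline
$W(1)^2 \perp W(2)$ & $1^8,2^{10}$ & $1^8,2^{10}$ & $1^8,2^{10}$ & 1 & 1 \\
$W(2)^2_+$ & $1^4,2^{12}$ & $1^6,2^{11}$ & $1^8,2^{10}$ & 2 & 1 \\
$W(2)^2_-$ & $1^4,2^{12}$ & $1^6,2^{11}$ & $1^4,2^{12}$ & 2 & 1 \\
$W(1)^2 \perp W_2(2)$ & $1^8,2^{10}$ & $1^6,2^{11}$ & $1^4,2^{12}$ & 1 & 2 \\
$W(2) \perp W_2(2)$ & $1^4,2^{12}$ & $1^4,2^{12}$ & $1^4,2^{12}$ & 2 & 2 \\
$W(1) \perp W(3)$ & $1^2,3^6,4^2$ & $1^2,3^6,4^2$ & $1^2,3^6,4^2$ & 1 & 1 \\
$W(4)_+$ & $3^4,4^4$ & $1,3^5,4^3$ & $1^2,3^6,4^2$ & 4 & 1 \\
$W(4)_-$ & $3^4,4^4$ & $1,3^5,4^3$ & $3^4,4^4$ & 4 & 1 \\
$W(1) \perp W_3(3)$ & $1^2,3^6,4^2$ & $1,3^5,4^3$ & $3^4,4^4$ & 1 & 4 \\
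$W_3(4)$ & $3^4,4^4$ & $3^4,4^4$ & $3^4,4^4$ & 4 & 4 \\
$W_4(4)$ & $3^4,4^4$ & $3^4,4^4$ & $3^4,4^4$ & 4 & 4 \\ \hline
\end{tabular}
\end{table}

Counting blocks gives a closed formula for the dimension of the centralizer $\g^x$.

\begin{cor}\label{cor:dim}
Let $x$ be unipotent or nilpotent, with Jordan block sizes $d_1 \geq d_2 \geq \cdots$ on $V$, and put $N = \sum_i (i d_i - \lceil d_i/2 \rceil)$. Each of $\so(V)^x$, $\g_{sc}^x$ and $\g_{hs}^x$ has dimension $N$, with the following exceptions.
\begin{enumerate}[\normalfont (i)]
\item If $x$ is split and $a > 1$, then $\dim \g_{sc}^x = N+1$. In this case $\dim \g_{hs}^x = N+1$ if $\ell \equiv 2 \pmod 4$, and $\dim \g_{hs}^x = N+2$ if $4 \mid \ell$ and $x$ is positive.
\item If $a = 1$ and $x$ is neither split nor a balanced unipotent element, then $\dim \g_{sc}^x = N-1$ and $\dim \g_{hs}^x = N-2$.
\item If $x$ is unipotent and not split, $a = 2$, and $\ell \equiv 2 \pmod 4$, then $\dim \g_{hs}^x = N-1$.
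\end{enumerate}
\end{cor}

\begin{cor}\label{cor:reg}
Let $u \in G$ be regular unipotent and $e \in \g$ regular nilpotent. Then
$$(\dim \g^u, \dim \g^e) = \begin{cases}
(\ell+1,\ 2\ell) & \text{in type } B_\ell, \\
(\ell+2,\ 2\ell) & \text{in type } D_\ell,\ \ell \text{ even}, \\
(\ell+2,\ 2\ell-1) & \text{in type } D_\ell,\ \ell \text{ odd},\ G = \SO(V), \\
(\ell+1,\ 2\ell-2) & \text{in type } D_\ell,\ \ell \text{ odd},\ G \neq \SO(V).
\end{cases}$$
\end{cor}

From \cite{KorU,KorC} we borrow the general plan, which is to pass between Chevalley algebras through submodules of codimension one and quotients by lines. To find which block changes at each step, we use two different arguments.

For unipotent $u$, we show that $u$ normalizes a Levi subgroup whose image in $\SO(V)$ is a product of general linear groups of odd degree. As a result, the part of $\g$ that depends on the isogeny type is just a lattice modulo two, acted on by a signed permutation of $2$-power order (Proposition \ref{prop:reduce}). This also explains why the rule for $\g_{sc}$ in Theorem \ref{thm:u} matches the one found by Korhonen in type $C_\ell$ (Remark \ref{rem:C}). For nilpotent $e$, we calculate in the Clifford algebra, and a grading shows that the successive steps can be treated separately.

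Sections \ref{sec:notation}--\ref{sec:tensor} contain notation and linear algebra. Sections \ref{sec:uclass} and \ref{sec:eclass} describe the conjugacy classes, and Sections \ref{sec:chev} and \ref{sec:modules} describe the Lie algebras. We treat $\g_{sc}$ in Sections \ref{sec:usc} and \ref{sec:esc}, and $\g_{hs}$ in Sections \ref{sec:uhs} and \ref{sec:ehs}. The results above are deduced in Section \ref{sec:final}.

\section{Notation and terminology}\label{sec:notation}

All modules are finite-dimensional, and modules for algebraic groups are rational. The quadratic form on $V$ is $Q$, and its polarization is $\langle\, ,\, \rangle$. A subspace is \emph{totally singular} if $Q$ vanishes on it. In type $B_\ell$ the radical $R$ of $\langle\, ,\, \rangle$ is a line on which $Q \neq 0$.

We write $t = u-1$ when studying a unipotent element $u$, and $t = e$ when studying a nilpotent element $e$. Every $G_{sc}$-module $M$ is then a $K[t]$-module on which $t$ is nilpotent. Its Jordan normal form $[M]$ lies in the free abelian group on $J_1, J_2, \ldots$, and $[M^*] = [M]$.

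The letter $q$ always denotes a power of two, possibly $1$. We will often use the congruences
\begin{equation}\label{eq:frob}
(\xi+\zeta)^q \equiv \xi^q + \zeta^q, \qquad (\xi+\zeta)^{q-1} \equiv \sum_{i+j = q-1} \xi^i \zeta^j \pmod{2\Z[\xi,\zeta]}.
\end{equation}

\section{Jordan normal forms on subspaces and quotients}

Let $M$ be a $K[t]$-module on which $t$ is nilpotent. If $0 \neq v \in M$ and $tv = 0$, the \emph{height} of $v$ in $M$ is the largest $h \geq 1$ with $v \in t^{h-1}M$. If $0 \neq \chi \in M^*$ and $\chi \circ t = 0$, the \emph{height} of $\chi$ on $M$ is the smallest $h$ with $\chi(\Ker t^h) \neq 0$. This equals the height of $\chi$ as a vector of $M^*$. In this language, \cite[Lemmas 3.1 and 3.2]{KorC} read as follows.

\begin{lemma}\label{lem:step}
If $\chi$ has height $h$, then $[M] = [\Ker \chi] + \Delta_h$. If $v$ has height $h$, then $[M] = [M/Kv] + \Delta_h$.
\end{lemma}

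\begin{proof}
The nullities of $t^n$ on $M$ and on $\Ker \chi$ differ by $0$ for $n < h$, and by $1$ for $n \geq h$. The same is true of $J_h$ and $J_{h-1}$, and these nullities determine the Jordan normal form. The second statement is dual to the first.
\end{proof}

The next lemma is special to nilpotent elements.

\begin{lemma}\label{lem:grading}
Let $t = e \in \g_{sc}$ be nilpotent, and let $M$ be a $G_{sc}$-module. Let $v \in M$ and $\chi \in M^*$ be non-zero and $G_{sc}$-invariant, with $\chi(v) = 0$. Then $v$ has the same height in $M$ and in $\Ker \chi$, and $\chi$ has the same height on $M$ and on $M/Kv$.
\end{lemma}

\begin{proof}
We may assume $e \neq 0$. There are finitely many nilpotent orbits \cite{Hes}, so the stabilizer in $G_{sc}$ of the line $Ke$ acts on this line by a character with infinite image. This character is non-trivial on a maximal torus of the stabilizer. Hence $e$ has some weight $k > 0$ for a cocharacter of $G_{sc}$.

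Grade $M$ by this cocharacter. Then $v$ has degree $0$, and $\chi$ vanishes in all non-zero degrees. If $v = t^n y$ with $n \geq 1$, we may replace $y$ by its component of degree $-nk$, which lies in $\Ker \chi$. This proves the first claim. The second is the first claim for $M^*$.
\end{proof}

\section{Decomposition of tensor products and exterior squares}\label{sec:tensor}

If $[V] = J_{d_1} + \cdots + J_{d_n}$, then
$$[\wedge^2 V] = \sum_i [\wedge^2 J_{d_i}] + \sum_{i<j} [J_{d_i} \otimes J_{d_j}].$$
The following known recursions compute the right-hand side. They make our theorems fully explicit, but are not used in proving them.

\begin{theorem}[{\cite{Green,GL,Fos}; see \cite[Section 4]{KorC}}]
Let $1 \leq m \leq n$ and $q/2 < n \leq q$. The following hold for both unipotent and nilpotent elements.
\begin{enumerate}[\normalfont (i)]
\item If $m+n > q$, then $[J_m \otimes J_n] = (m+n-q)J_q + [J_{q-n} \otimes J_{q-m}]$.
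\item If $m+n \leq q$ and $[J_m \otimes J_{q-n}] = \sum_{i=1}^m J_{r_i}$, then $[J_m \otimes J_n] = \sum_{i=1}^m J_{q-r_i}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{GL}, \cite{KorSq}}]
Let $q \geq 2$ and $q/2 < n \leq q$. Then
$$[\wedge^2 J_n] - [\wedge^2 J_{q-n}] = \begin{cases} (n-q/2-1)J_q + J_{3q/2-n} & \text{for unipotent elements,} \\ (n-q/2)J_{q-1} & \text{for nilpotent elements.} \end{cases}$$
\end{theorem}

By induction, $J_m \otimes J_n$ has $\min(m,n)$ blocks and $\wedge^2 J_n$ has $\lfloor n/2 \rfloor$ blocks. So if $d_1 \geq d_2 \geq \cdots$, then
\begin{equation}\label{eq:count}
\dim (\wedge^2 V)^x = \sum_i \left( i d_i - \lceil d_i/2 \rceil \right).
\end{equation}

\section{Unipotent elements in \texorpdfstring{$\SO(V)$}{SO(V)}}\label{sec:uclass}

Let $W(m) = F \oplus F^*$, where $u$ acts on $F$ with a single Jordan block of size $m$, and $F$, $F^*$ are totally singular and dually paired. We use the following form of the classification.

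\begin{theorem}[{\cite[Section 3]{Hes}, \cite[Chapters 4 and 6]{LS}}]\label{thm:uclass}
For each $k \geq 1$ there is, up to isomorphism, exactly one non-degenerate quadratic space of dimension $2k$ equipped with a unipotent isometry that has a single Jordan block. Denote it by $V(2k)$. Every unipotent $u \in \SO(V)$ admits a decomposition \eqref{eq:udec}, and in type $D_\ell$ the number $s$ is even.
\end{theorem}

We need models of these modules in which $u$ permutes totally singular subspaces of odd dimension. Related descriptions occur in \cite{KorH}, in terms of induced modules, and in the study of overgroups of regular unipotent elements \cite{SS}, \cite[Section 7]{MT}.

\begin{lemma}\label{lem:permute}
\begin{enumerate}[\normalfont (i)]
\item Let $q = (m)_2$. Then $W(m) = \bigoplus_{i \in \Z/q} (F_i \oplus F_i')$, where $uF_i = F_{i+1}$ and $uF_i' = F_{i+1}'$. All summands are totally singular of dimension $m/q$, and the only non-zero pairings are between $F_i$ and $F_i'$.
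\item Let $q = (k)_2$. Then $V(2k) = \bigoplus_{i \in \Z/2q} F_i$, where $uF_i = F_{i+1}$. All summands are totally singular of dimension $k/q$, and the only non-zero pairings are between $F_i$ and $F_{i+q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $F = K[\xi^{\pm 1}]/(\xi-1)^m$, with $u$ acting as $\xi$. Since $(\xi-1)^m = (\xi^q-1)^{m/q}$, the space $F$ is graded by degree modulo $q$. Use this grading and the dual decomposition of $F^*$.

(ii) In the same way, $U = K[\xi^{\pm 1}]/(\xi-1)^{2k}$ is graded by degree modulo $2q$. Call the components $F_i$. The ring $U$ has an involution $g \mapsto \bar g$ with $\bar\xi = \xi^{-1}$, and a basis $\xi^j$ with $-k < j \leq k$. Let $\tau(g)$ be the coefficient of $\xi^k$ in $g$. The relation $\xi^{-k}(\xi-1)^{2k} = 0$ gives $\tau(\xi^{-k}) = 1$, so $\tau(\bar g) = \tau(g)$ for all $g$. Hence
$$\langle g,h \rangle = \tau(g \bar h)$$
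is a symmetric bilinear form, invariant under multiplication by $\xi$.

The radical of this form is an ideal contained in $\Ker \tau$. The unique minimal ideal of $U$ is spanned by $\xi^{1-k}(\xi-1)^{2k-1}$, on which $\tau$ is $1$. So the form is non-degenerate. As $k \equiv q \pmod{2q}$, it pairs $F_i$ only with $F_{i+q}$, and in particular it is alternating. There is a unique quadratic form with this polarization that vanishes on every $F_i$. By uniqueness it is $\xi$-invariant. Since $\xi$ has a single Jordan block, $U \cong V(2k)$ by Theorem \ref{thm:uclass}.
\end{proof}

\section{Nilpotent elements in \texorpdfstring{$\so(V)$}{so(V)}}\label{sec:eclass}

\begin{defn}\label{def:nil}
Let $m \geq 1$ and $m' \in \{m, m-1\}$. Let $U = F \oplus F'$, where $F$ has basis $f_0, \ldots, f_{m-1}$ and $F'$ has basis $f_0', \ldots, f_{m'-1}'$. Vectors with larger indices are read as zero. Put $ef_i = f_{i+1}$ and $ef_j' = f_{j+1}'$. Let $\langle\, ,\, \rangle$ vanish on $F$, let $F'$ be totally singular, and let $\langle f_i, f_j' \rangle$ be $1$ if $i+j = m'-1$ and $0$ otherwise. We obtain three families of modules:
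\begin{itemize}
\item $W(m)$: here $m' = m$ and $Q(f_i) = 0$ for all $i$;
\item $W_k(m)$, for $(m+1)/2 < k \leq m$: here $m' = m$ and $Q(f_i) = \delta_{i,k-1}$;
\item $D(m)$: here $m' = m-1$ and $Q(f_i) = \delta_{i,m-1}$.
\end{itemize}
\end{defn}

\begin{theorem}[{\cite[3.4, 3.5]{Hes}; see also \cite[Section 2]{Xue}}]
For every nilpotent $e \in \so(V)$, the space $V$ is an orthogonal sum of modules from Definition \ref{def:nil}. The number of summands of the form $D(m)$ is one in type $B_\ell$, and zero in type $D_\ell$.
\end{theorem}

\section{Chevalley construction}\label{sec:chev}

The material in this section is standard. See \cite{Stein} and \cite[Section 7]{KorC} for Chevalley algebras, and \cite{KMRT} for Clifford algebras.

\subsection{Lattices}
Let $\varepsilon_1, \ldots, \varepsilon_\ell$ be the standard orthonormal basis of $\Q^\ell$, and let $\sigma(y)$ be the sum of the coordinates of $y$. Put
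$$\Lambda = \Z^\ell, \qquad \Gamma = \{y \in \Lambda : \sigma(y) \text{ is even}\}, \qquad \omega = \tfrac12(\varepsilon_1 + \cdots + \varepsilon_\ell).$$
For even $\ell$ put
$$Y^+ = \Gamma + \Z\omega, \qquad Y^- = \Gamma + \Z(\omega - \varepsilon_1).$$
Both contain $\Gamma$ with index two, and their elements outside $\Gamma$ have all coordinates in $\frac12 + \Z$.

Write $Y^\#$ for the dual of a lattice $Y$. Since $(\omega,\omega) = \ell/4$, we have $(Y^\pm)^\# = Y^\pm$ if $4 \mid \ell$, and $(Y^\pm)^\# = Y^\mp$ if $\ell \equiv 2 \pmod 4$. The lattices defined in the same way in $\Q^r$ are denoted by $\Lambda_r$, $\Gamma_r$ and $Y_r^\pm$.

\subsection{A Chevalley basis in the Clifford algebra}
Let $V_\Z$ have basis $v_{\pm 1}, \ldots, v_{\pm \ell}$, together with $v_0$ in type $B_\ell$. Define $Q(\sum \mu_i v_i) = \sum_{i \geq 1} \mu_i \mu_{-i} + \mu_0^2$, omitting the last term in type $D_\ell$. We take $V = K \otimes V_\Z$.

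In the Clifford algebra of $V_\Z$, let $\cl_\Z$ be the span of the products $vv'$ with $v, v' \in V_\Z$. It is a Lie ring, with basis consisting of $1$ and the $v_iv_j$ with $i > j$. It acts on $V_\Z$ by commutators. There is a surjective linear map
$$\varphi : \cl_\Z \to \Z, \qquad \varphi(vv') = \langle v, v' \rangle,$$
and $\varphi(1) = 2$. Over $\C$, the kernel of $\varphi$ is $\so(V_\C)$.

We identify $\varepsilon_i$ with $v_iv_{-i} - \frac12$. These elements span a Cartan subalgebra, which we identify with its dual by the inner product above. Let $\Phi$ be the root system. Up to sign, the elements $v_iv_j$ with $i \neq \pm j$ are the root vectors $X_\alpha$ of a Chevalley basis. The coroot lattice is $\Gamma$. The coweight lattice is $\Lambda$ in type $B_\ell$, and $\Gamma^\#$ in type $D_\ell$.

For a lattice $Y$ between the coroot and coweight lattices, put
$$L_Y = Y \oplus \bigoplus_{\alpha \in \Phi} \Z X_\alpha, \qquad \g_Y = K \otimes L_Y.$$
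Then $\g_Y$ is the Lie algebra of the simple group with cocharacter lattice $Y$. Root elements of $G_{sc}$ act on it through the divided powers of $\ad X_\alpha$, and inclusions of lattices induce homomorphisms of $G_{sc}$-modules. We have $\g_\Gamma = \g_{sc}$ and $\g_\Lambda = \so(V)$, while $Y^+$ and $Y^-$ give the two half-spin groups.

Any basis of $V$ in which $Q$ has the above form can serve as the basis $v_i$. A change of basis at most interchanges the labels $Y^\pm$ of the half-spin groups.

\section{Lie algebras of types \texorpdfstring{$B_\ell$ and $D_\ell$ as $G_{sc}$}{B and D as Gsc}-modules}\label{sec:modules}

\subsection{Models for the Lie algebras}
The structure of these modules was determined by Hogeweij \cite{Hog}. We derive what we need in explicit form.

Let $\cl = K \otimes \cl_\Z$. This is a quotient of the $G_{sc}$-module $V \otimes V$. Write $c \in \cl$ for the identity element of the Clifford algebra, so that $\cl/Kc = \wedge^2 V$. The reduction $\varphi : \cl \to K$ kills $c$, so it induces a functional $\bar\varphi$ on $\wedge^2 V$. Put
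$$\kk = \Ker \bar\varphi, \qquad z = \sum_{i=1}^\ell v_iv_{-i} \in \cl,$$
and let $\bar z$ be the image of $z$ in $\wedge^2 V$.

\begin{lemma}\label{lem:models}
As $G_{sc}$-modules, $\g_{sc} \cong \Ker \varphi \subset \cl$ and $\g_\Lambda \cong \wedge^2 V$. Under these isomorphisms:
\begin{enumerate}[\normalfont (i)]
\item $c$ is the class of $2\varepsilon_1 \in \Gamma$, and $\bar z$ is the class of $2\omega \in \Lambda$;
\item $\bar\varphi$ vanishes on root vectors, and is induced by $\sigma$ on $\Lambda$;
\item the map $\g_{sc} \to \g_\Lambda$ has kernel $Kc$ and image $\kk$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\varphi$ on $\cl_\Z$ is $L_\Gamma$. The map $y \mapsto y - \varphi(y)/2$ sends $\cl_\Z$ onto $L_\Lambda$, with kernel $\Z$. The two resulting exact sequences consist of free abelian groups, so they remain exact over $K$. The other statements follow from $\varepsilon_i = v_iv_{-i} - \frac12$.
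\end{proof}

\begin{lemma}\label{lem:dual}
In type $D_\ell$ we have $\g_Y^* \cong \g_{Y^\#}$ as $G_{sc}$-modules. Moreover:
\begin{enumerate}[\normalfont (i)]
\item For $Y = \Lambda$, this isomorphism takes $\bar\varphi$ to $\bar z$.
\item For $Y = Y^\pm$, the kernel of $\g_{sc} \to \g_Y$ is spanned by a vector $z_Y$, where
$$z_{Y^+} = z + (\ell/2)c, \qquad z_{Y^-} = z_{Y^+} + c.$$
The image of $\g_{sc} \to \g_Y$ is the kernel of an invariant functional $\psi_Y$, which corresponds to the image of $c$ in $\g_{Y^\#}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Half the trace form on $\so(V_\C)$ extends the inner product on $\Q^\ell$, and satisfies $(X_\alpha, X_{-\alpha}) = 1$. So the dual of $L_Y$ is $L_{Y^\#}$. Part (i) holds because $(2\omega, y) = \sigma(y)$.

In (ii), the kernel is spanned by the class of $2y$ for any $y \in Y \setminus \Gamma$, and $2\omega = \sum v_iv_{-i} - \ell/2$. Finally, an element $y \in Y$ lies in $\Gamma$ exactly when $(2\varepsilon_1, y)$ is even.
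\end{proof}

\subsection{Restriction to a Levi subgroup of type $A_{\ell-1}$}

\begin{lemma}\label{lem:levi}
Assume type $D_\ell$ with $\ell$ even. Let $H < G_{sc}$ be the Levi subgroup stabilizing both $W = \sum_{i>0} Kv_i$ and $W' = \sum_{i>0} Kv_{-i}$. There are the following isomorphisms of $H$-modules.
\begin{enumerate}[\normalfont (i)]
\item $\g_{sc} \cong Kc \oplus \kk$, with $z$ corresponding to $\bar z \in \kk$.
\item $\g_{Y^+} \cong K \oplus \kk$ if $\ell \equiv 2 \pmod 4$, and $\g_{Y^+} \cong K^2 \oplus \kk/K\bar z$ if $4 \mid \ell$.
\item $\g_{Y^-} \cong \wedge^2 V$ if $4 \mid \ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $WW + W'W' + WW'$ of $\cl$ is an $H$-stable complement to $Kc$, and it contains $z$. This gives (i). The class of $\omega$ in $\g_{Y^+}$ is fixed by $H$ and lies outside the image of $\g_{sc}$. Hence $\g_{Y^+} \cong K \oplus \g_{sc}/Kz_{Y^+}$, and (ii) follows from (i) and Lemma \ref{lem:dual}.

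For (iii), define a linear map $\theta$ on $\so(V_\C)$ by $\theta(y) = y + (2\omega, y)\omega$. It fixes the root vectors. It commutes with the action of the Levi subalgebra corresponding to $H$, because $\omega$ is central in that subalgebra. As $\sigma(\omega - \varepsilon_1) = \ell/2 - 1$ is odd, $\theta$ maps $Y^-$ into $\Lambda$. These two lattices have the same covolume, and $\det \theta = 1 + \ell/2$ is odd. So $\theta(L_{Y^-})$ has odd index in $L_\Lambda$, and $\theta$ induces an isomorphism $\g_{Y^-} \to \g_\Lambda$ of $H$-modules.
\end{proof}

\subsection{Reduction of unipotent elements to signed permutations}
Let $u$ be unipotent, with decomposition \eqref{eq:udec}. Put $r = \sum_i (m_i)_2 + \sum_j (k_j)_2$, so that $r \equiv \ell \pmod 2$. We define a signed permutation $w$ of $\Z^r$ as follows.

Divide the standard basis into ordered subsets, called \emph{cycles}: a \emph{positive} cycle of length $(m_i)_2$ for each $i$, and a \emph{negative} cycle of length $(k_j)_2$ for each $j$. Denote the first vector of a cycle $C$ by $\eta_C$. The map $w$ sends each vector of $C$ to the next one. It sends the last vector to $\eta_C$ if $C$ is positive, and to $-\eta_C$ if $C$ is negative.

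\begin{prop}\label{prop:reduce}
For a suitable choice of the basis $v_i$, there are a $K[t]$-module $\mathfrak m$ and isomorphisms
$$\g_Y \cong (K \otimes Y_r) \oplus \mathfrak m,$$
where $u$ acts on the first summand as $w$. Here $Y$ is $\Gamma$ or $\Lambda$, or $Y^\pm$ in type $D_\ell$ with $\ell$ even. The map $\g_\Gamma \to \g_Y$ is induced by $\Gamma_r \subseteq Y_r$ on the first summand, and is the identity on $\mathfrak m$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:permute}, we have
$$V = (F_1 \oplus F_1') \perp \cdots \perp (F_r \oplus F_r') \perp R,$$
where $F_p$ and $F_p'$ are totally singular of odd dimension $n_p$. Moreover $u$ permutes these $2r$ subspaces as $w$ permutes the standard basis vectors and their negatives. Choose the basis of $V$ and a partition $\{1, \ldots, \ell\} = I_1 \cup \cdots \cup I_r$ so that $F_p$ is spanned by the $v_i$, and $F_p'$ by the $v_{-i}$, with $i \in I_p$.

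The stabilizer of all $2r$ subspaces in $\SO(V)$ is $\prod_p \GL(F_p)$. Its preimage $M$ in $G_{sc}$ is generated by the standard maximal torus $T$ and the root subgroups for
$$\Psi = \{\varepsilon_i - \varepsilon_j : i \neq j \text{ lie in the same } I_p\}.$$
Some isometry that permutes the basis vectors induces the same permutation of the subspaces as $u$. It differs from the image of $u$ by an element of $\prod_p \GL(F_p)$, so it lies in $\SO(V)$. Thus $u \in gM$ for some $g \in N_{G_{sc}}(T)$ that preserves $\Psi$. This element $g$ acts as $w$ on the vectors $y_p = \sum_{i \in I_p} \varepsilon_i$.

Let $E$ be the $\Q$-span of $y_1, \ldots, y_r$, and use this basis to identify $E$ with $\Q^r$. For integers $\mu_p$ we have $\sum n_p\mu_p \equiv \sum \mu_p \pmod 2$, and $\omega = \frac12 \sum y_p$. It follows that $Y \cap E = Y_r$ for each of our lattices $Y$.

Let $y \in Y$ have orthogonal projection $y'$ in $E$, and put $n = \prod n_p$. The coordinates of $y$ differ by integers. So $n(y-y')$ is integral, with coordinate sum zero on each $I_p$. Hence $n(y-y') \in \Z\Psi \subseteq Y$, and then $ny' \in Y_r$. Therefore $Y_r \oplus \Z\Psi$ has odd index in $Y$, and
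$$\g_Y = (K \otimes Y_r) \oplus \mathfrak m_Y, \qquad \text{where } \mathfrak m_Y = (K \otimes \Z\Psi) \oplus \bigoplus_{\alpha \in \Phi} KX_\alpha.$$

Both summands are stable under $g$ and $T$. The root subgroups for $\Psi$ fix $K \otimes Y_r$ pointwise, since $\Psi$ is orthogonal to $E$. They also preserve $\mathfrak m_Y$, since $[X_\alpha, X_{-\alpha}] \in \Z\Psi$ for $\alpha \in \Psi$. So $u$ preserves both summands and acts as $w$ on the first. Finally, the $G_{sc}$-homomorphism $\g_\Gamma \to \g_Y$ maps $\mathfrak m_\Gamma$ bijectively onto $\mathfrak m_Y$.
\end{proof}

\section{Jordan block sizes of unipotent elements on \texorpdfstring{$\g_{sc}$}{gsc}}\label{sec:usc}

In this section and in Section \ref{sec:uhs} we work in $\Q^r$, with $t = w-1$. Jordan normal forms and heights are unaffected by field extension, so we may replace $K \otimes Y_r$ by $Y_r/2Y_r$. On such a quotient, \eqref{eq:frob} gives
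$$t^q = w^q - 1, \qquad t^{q-1} = 1 + w + \cdots + w^{q-1}.$$

For $y \in \Q^r$, write $y_C$ for its component on a cycle $C$. By the definition of $w$,
\begin{equation}\label{eq:sigma}
\sigma(ty_C) = \begin{cases} 0 & \text{if } C \text{ is positive,} \\ -2 \cdot (\text{last coordinate of } y_C) & \text{if } C \text{ is negative.} \end{cases}
\end{equation}
In particular $t\Lambda_r \subseteq \Gamma_r$.

Suppose that $s > 0$, and let $\mathcal B$ be the set of negative cycles of length $b$. Then $w^b$ acts as $-1$ on the cycles in $\mathcal B$, and as $1$ on the other negative cycles. Hence
\begin{equation}\label{eq:wb}
\sigma\big((w^b-1)y\big) = -2\sum_{C \in \mathcal B} \sigma(y_C) \qquad \text{for all } y \in \Q^r.
\end{equation}
Note also that $u$ fails to be balanced exactly when $w^b$ is the identity on some cycle.

The kernel of $\Gamma_r/2\Gamma_r \to \Lambda_r/2\Lambda_r$ is spanned by $c$. A vector represents $c$ if and only if it lies in $2\Lambda_r$ and has coordinate sum $2$ modulo $4$.

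\begin{lemma}\label{lem:uc}
The height of $c$ in $\Gamma_r/2\Gamma_r$ is $b$ if $u$ is balanced, and $b+1$ otherwise.
\end{lemma}

\begin{proof}
If $s = 0$, then $\sigma$ vanishes on $t\Gamma_r$, so the height is $1 = b+1$. Suppose that $s > 0$, and fix $C_0 \in \mathcal B$. We have $t\eta_{C_0} \in \Gamma_r$ and
$$(1 + w + \cdots + w^{b-1})\,t\eta_{C_0} = -2\eta_{C_0},$$
so the height is at least $b$. If $y \in t\Gamma_r$, then every $\sigma(y_C)$ is even by \eqref{eq:sigma}, so $(w^b-1)y$ does not represent $c$ by \eqref{eq:wb}. Thus the height is at most $b+1$. It equals $b+1$ exactly when $(w^b-1)y$ represents $c$ for some $y \in \Gamma_r$.

If $u$ is not balanced, choose a cycle $C_1$ on which $w^b = 1$. Then $y = \eta_{C_0} + \eta_{C_1}$ is such a vector.

Let $u$ be balanced, and suppose that $y \in \Gamma_r$ and $(w^b-1)y \in 2\Lambda_r$. On a positive cycle $C$, the coordinates of $y$ modulo two have period $b$, and the length of $C$ is a multiple of $2b$. So $\sigma(y_C)$ is even. All negative cycles lie in $\mathcal B$, so $\sum_{C \in \mathcal B} \sigma(y_C) \equiv \sigma(y) \equiv 0 \pmod 2$. By \eqref{eq:wb}, the vector $(w^b-1)y$ does not represent $c$.
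\end{proof}

\begin{prop}\label{prop:usc}
For unipotent $u$ we have $[\kk] = [\wedge^2 V] - \Delta_a$, and
$$[\g_{sc}] = \begin{cases} [\wedge^2 V] & \text{if } u \text{ is balanced,} \\ [\wedge^2 V] + \Delta_{b+1} - \Delta_a & \text{otherwise.} \end{cases}$$
\end{prop}

\begin{proof}
Each cycle $C$ spans a single Jordan block of size $|C|$ in $\Lambda_r/2\Lambda_r$, generated by $\eta_C$. The functional $\sigma$ modulo two is $w$-invariant and is non-zero on each $\eta_C$. So its height is the smallest cycle length, which is $a$. Its kernel is $\Gamma_r/2\Lambda_r$, the quotient of $\Gamma_r/2\Gamma_r$ by $c$. Now apply Proposition \ref{prop:reduce} and Lemmas \ref{lem:step} and \ref{lem:uc}, noting that $a = b$ when $u$ is balanced.
\end{proof}

\begin{remark}\label{rem:C}
The proof of Proposition \ref{prop:reduce} also works in type $C_\ell$, where the simply connected and adjoint groups have cocharacter lattices $\Lambda$ and $\Gamma^\#$. Since $K \otimes \Gamma_r^\#$ is dual to $K \otimes \Gamma_r$, this section gives another proof of \cite[Theorem 1.3]{KorC}.
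\end{remark}

\section{Jordan block sizes of nilpotent elements on \texorpdfstring{$\g_{sc}$}{gsc}}\label{sec:esc}

Now let $t = e$. It acts on $\cl$ by $t(vv') = (ev)v' + v(ev')$. For a subspace $U \subseteq V$, put $\cl(U) = Kc + UU$. We first compute the heights of $\bar\varphi$ and $c$ for the modules of Definition \ref{def:nil}.

\begin{lemma}\label{lem:ephi}
The height of $\bar\varphi$ on $\wedge^2 U$ is $(m)_2$ if $U = W(m)$ or $U = W_k(m)$. It is $(m(m-1))_2$ if $U = D(m)$ with $m \geq 2$.
\end{lemma}

\begin{proof}
Let $q$ be the claimed height, and choose $n \in \{m,m'\}$ such that $n/q$ is an odd integer. We have $\wedge^2 U = \wedge^2 F \oplus \wedge^2 F' \oplus (F \otimes F')$, and $\bar\varphi$ vanishes on the first two summands.

Give $f_i \otimes f_j'$ degree $i+j$. Then $t$ raises degrees by one, and $\bar\varphi$ is supported in degree $m'-1$. So it suffices to consider elements
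$$y = \sum_{0 \leq i < m'} \gamma_i\, f_i \otimes f'_{m'-1-i}, \qquad \bar\varphi(y) = \sum_i \gamma_i.$$
Put $\gamma_i = 0$ for $i \geq m'$. Comparing coefficients and using \eqref{eq:frob}, we find
\begin{align}
t^{q-1}y = 0 &\iff \gamma_{i-q+1} + \cdots + \gamma_i = 0 \ \text{ for } q-1 \leq i < m, \label{eq:k1} \\
t^{q}y = 0 &\iff \gamma_{i-q} = \gamma_i \ \text{ for } q \leq i < m. \label{eq:k2}
\end{align}
Adding the equations \eqref{eq:k1} for $i = q-1, 2q-1, \ldots, n-1$ gives $\bar\varphi(y) = 0$. So the height is at least $q$.

Conversely, for $0 \leq i < m$ let $\gamma_i = 1$ if $i \equiv m'-1 \pmod q$, and $\gamma_i = 0$ otherwise. If $m' = m-1$, then $q \geq 2$, so $\gamma_{m'} = 0$ as required. By \eqref{eq:k2} we have $t^q y = 0$, and $\bar\varphi(y) = n/q \neq 0$ in $K$.
\end{proof}

\begin{lemma}\label{lem:ec}
If $U = W(m)$, then $c$ has height $1$ in $\cl(U)$. Suppose that $U = W_k(m)$, or that $U = D(m)$ and $k = m$. Then the height of $c$ in $\cl(U)$ is the smallest power of two with no multiple in the open interval $(m-k,k)$.
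\end{lemma}

\begin{proof}
Since $F'$ is totally singular, $\cl(U) = \cl(F) \oplus F'F' \oplus FF'$ as $K[t]$-modules. So we may work in $\cl(F)$. For $W(m)$ we have $\cl(F) = Kc \oplus FF$, and the height is $1$.

In the other cases put $p = k-1$. The $f_i$ commute with each other, and $f_i^2 = \delta_{i,p}\, c$. The integers in $(m-k,k)$ are those $j$ with $m-p \leq j \leq p$. The lemma follows from the next two claims.

\smallskip
\noindent\emph{Claim 1: If $q$ has a multiple $j$ with $m-p \leq j \leq p$, then $c \in t^{2q-1}\cl(F)$.}

For $|h| \leq p$ put $E_h = f_{p+h}f_{p-h}$. Then $E_h = E_{-h}$ and $E_0 = c$. Also $E_j = 0$, because $p+j \geq m$. If $-p \leq h \leq p-2q+1$, then \eqref{eq:frob} gives
$$t^{2q-1}(f_{p+h}f_{p-h-2q+1}) = E_h + E_{h+1} + \cdots + E_{h+2q-1}.$$
The integers from $-j$ to $j-1$ can be divided into runs of length $2q$. Hence $t^{2q-1}\cl(F)$ contains $\sum_{h=-j}^{j-1} E_h = E_0 + E_{-j} = c$.

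\smallskip
\noindent\emph{Claim 2: If $q$ has no multiple $j$ with $m-p \leq j \leq p$, then $c \notin t^q \cl(F)$.}

Define a functional $\chi$ on $\cl(F)$ by $\chi(c) = 1$ and, for $0 \leq i,i' < m$,
$$\chi(f_if_{i'}) = \begin{cases} 1 & \text{if } i+i' = 2p \text{ and } i \equiv i' \equiv p \pmod q, \\ 0 & \text{otherwise.} \end{cases}$$
This is well defined, since the rule is symmetric and agrees with $f_i^2 = \delta_{i,p}\, c$. We show that $\chi$ kills
$$t^q(f_if_{i'}) = f_{i+q}f_{i'} + f_if_{i'+q}.$$
It kills both terms unless $i+i'+q = 2p$ and $i \equiv i' \equiv p \pmod q$. In that case $j = p-i'$ is a multiple of $q$ with $j \leq p$. So $j < m-p$, that is, $i+q = p+j < m$. By symmetry $i'+q < m$. Thus $\chi$ takes the value $1$ on both terms, and kills their sum.
\end{proof}

\begin{prop}\label{prop:esc}
For nilpotent $e$, the height of $\bar\varphi$ on $\wedge^2 V$ is $a$, and the height of $c$ in $\cl$ is $b$. Consequently $[\kk] = [\wedge^2 V] - \Delta_a$ and $[\g_{sc}] = [\wedge^2 V] + \Delta_b - \Delta_a$.
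\end{prop}

\begin{proof}
Write \eqref{eq:edec} as $V = U_1 \perp \cdots \perp U_n$. Then
$$\cl = \Big(\sum_i \cl(U_i)\Big) \oplus \bigoplus_{i<j} U_iU_j, \qquad \wedge^2 V = \bigoplus_i \wedge^2 U_i \oplus \bigoplus_{i<j} (U_i \otimes U_j).$$
The functional $\bar\varphi$ vanishes on each $U_i \otimes U_j$. So its height is the least of its heights on the non-zero $\wedge^2 U_i$, which is $a$ by Lemma \ref{lem:ephi}.

Suppose that $c \in t^h\cl$. Then $c = \sum_i t^h y_i$ with $y_i \in \cl(U_i)$. Passing to $\wedge^2 V$ shows that each $t^hy_i$ lies in $Kc$, and one of them is non-zero. So the height of $c$ is the greatest of its heights in the $\cl(U_i)$, which is $b$ by Lemma \ref{lem:ec}.

By Lemma \ref{lem:grading}, the height of $\varphi$ on $\cl$ is also $a$. Lemma \ref{lem:step} now gives the formula for $[\kk]$, and
\[ [\g_{sc}] + \Delta_a = [\cl] = [\wedge^2 V] + \Delta_b. \qedhere \]
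\end{proof}

\section{Jordan block sizes of unipotent elements on \texorpdfstring{$\g_{hs}$}{ghs}}\label{sec:uhs}

Assume type $D_\ell$ with $\ell$ even, and let $Y$ be $Y^+$ or $Y^-$. We return to the setting of Section \ref{sec:usc}. The vector $\bar z$ is the all-ones vector of $\Lambda_r/2\Lambda_r$, and its two preimages in $\Gamma_r/2\Gamma_r$ are $z_{Y^+}$ and $z_{Y^-}$. The functional $\psi_Y$ is the quotient map $Y_r/2Y_r \to Y_r/\Gamma_r$. Note that $tY_r \subseteq \Gamma_r$, and that a vector of $2Y_r$ either lies in $2\Gamma_r$ or has all coordinates odd.

\begin{lemma}\label{lem:uz}
The height of $\bar z$ in $\kk$ is $a'$. If $s > 0$, the height of $z_Y$ in $\g_{sc}$ is also $a'$.
\end{lemma}

\begin{proof}
(For the first statement, compare \cite[Theorem B]{KorH}.) By Proposition \ref{prop:reduce}, we may compute in $\Gamma_r/2\Lambda_r$ and $\Gamma_r/2\Gamma_r$.

In $\Lambda_r/2\Lambda_r$ we have $\bar z = \sum_C t^{|C|-1}\eta_C$, which has height $a$ there. One solution of $t^{a-1}y = \bar z$ is $y = \sum_C t^{|C|-a}\eta_C$. Modulo two, $\sigma(y)$ is the number of cycles of length $a$, which is congruent to $\ell/a$. Since $\sigma$ has height $a$, it takes the same value on all solutions.

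So $\bar z$ has height $a$ in $\Gamma_r/2\Lambda_r$ if $\ell/a$ is even, and smaller height otherwise. In the latter case $a \geq 2$ and $\bar z = t^{a-2}(ty)$, so the height is $a-1$.

If $s > 0$, then by Lemma \ref{lem:uc} the height of $c$ is at least $b$, and $b \geq a'$. Hence both preimages of $\bar z$ lie in $t^{a'-1}(\Gamma_r/2\Gamma_r)$. Neither can have greater height than $\bar z$.
\end{proof}

\begin{lemma}\label{lem:upsi}
Suppose that $s > 0$. The height of $\psi_Y$ is $b$ if $u$ is balanced, and $b'$ otherwise.
\end{lemma}

\begin{proof}
The height $h$ is the smallest integer such that $t^hy \in 2Y_r$ for some $y \in Y_r \setminus \Gamma_r$. For every $y \in Y_r \setminus \Gamma_r$ and $C \in \mathcal B$, the vector $(w^b-1)y$ has component $-2y_C$ on $C$, and the coordinates of this component are odd.

If $t^{b-1}y \in 2Y_r$, then $(1 + w + \cdots + w^{b-1})y \in 2Y_r$. Applying $t$ gives $(w^b-1)y \in 2\Gamma_r$, which is impossible. So $h \geq b$.

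If $t^by \in 2Y_r$, then $(w^b-1)y \in 2Y_r$, so all its coordinates are odd. Then $w^b$ is not the identity on any cycle, and $u$ is balanced.

Conversely, let $u$ be balanced. Choose $y$ with all coordinates $\pm\frac12$, so that on each positive cycle the signs come in alternating runs of length $b$. This is possible because the length of such a cycle is a multiple of $2b$. After changing one sign on a negative cycle if necessary, we have $y \in Y_r$. Then $(w^b-1)y = -2y \in 2Y_r$, and so $h = b$.

Now suppose that $u$ is not balanced, so that $h \geq b+1$. For $y \in Y_r \setminus \Gamma_r$ put $v = (w^b-1)ty$. This vector represents $t^{b+1}y$ modulo $2Y_r$. By \eqref{eq:sigma}, $\sigma(ty_C)$ is odd for every negative cycle $C$. Hence by \eqref{eq:wb},
$$\sigma(v) \equiv 2|\mathcal B| \pmod 4.$$
The coordinates of $v$ on the cycles in $\mathcal B$ are even, so $v \in 2Y_r$ only if $v \in 2\Gamma_r$. Therefore $h \geq b+2$ when $|\mathcal B|$ is odd.

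Finally, choose $y \in Y_r \setminus \Gamma_r$ to be constant on each positive cycle. Then $v = -2\sum_{C \in \mathcal B} ty_C \in 2\Lambda_r$. If $|\mathcal B|$ is even, then $v \in 2\Gamma_r$ and $h = b+1$. In any case $tv \in 2\Gamma_r$, so $h \leq b+2$.
\end{proof}

\begin{prop}\label{prop:uhs}
Let $u$ be unipotent with $s > 0$. Then $[\g_Y] = [\g_{sc}]$ if $u$ is balanced, and $[\g_Y] = [\g_{sc}] + \Delta_{b'} - \Delta_{a'}$ otherwise.
\end{prop}

\begin{proof}
We have $\Ker \psi_Y \cong \g_{sc}/Kz_Y$. By Lemmas \ref{lem:step} and \ref{lem:uz}, it follows that $[\g_Y] = [\g_{sc}] - \Delta_{a'} + \Delta_h$, where $h$ is given by Lemma \ref{lem:upsi}. If $u$ is balanced, then $\ell/a \equiv s \equiv 0 \pmod 2$, so $a' = a = b = h$.
\end{proof}

\section{Jordan block sizes of nilpotent elements on \texorpdfstring{$\g_{hs}$}{ghs}}\label{sec:ehs}

We keep the assumptions on $\ell$ and $Y$, and let $t = e$. By Proposition \ref{prop:esc} and Lemma \ref{lem:dual} (i), the vector $\bar z$ has height $a$ in $\wedge^2 V$.

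\begin{lemma}\label{lem:ez}
The height of $\bar z$ in $\kk$ is $a$. If $s > 0$, then $b \geq a$, and the height of $z_Y$ in $\g_{sc}$ is $a$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem:grading}. Let $s > 0$. If $a > 1$, then $n_1/2$ is a multiple of $a/2$ in the interval $(n_1-k_1,k_1)$. So $b \geq a$ in all cases, and $c \in t^{a-1}\cl$ by Proposition \ref{prop:esc}.

It follows that every preimage of $\bar z$ in $\cl$ lies in $t^{a-1}\cl$, and none lies in $t^a\cl$. Thus $z_Y$ has height $a$ in $\cl$, and also in $\g_{sc}$ by Lemma \ref{lem:grading}.
\end{proof}

\begin{prop}\label{prop:ehs}
Let $e$ be nilpotent with $s > 0$. Then $[\g_Y] = [\g_{sc}] + \Delta_b - \Delta_a$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:step} and \ref{lem:ez}, it suffices to show that $\psi_Y$ has height $b$. By Lemma \ref{lem:dual}, this height is that of the image of $c$ in $\g_{Y^\#}$. By Lemma \ref{lem:grading}, we may compute it in $\Ker \psi_{Y^\#} \cong \g_{sc}/Kz_{Y^\#}$.

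The height of $c$ in $\g_{sc}$ is $b$, by Proposition \ref{prop:esc} and Lemma \ref{lem:grading}. So its height in the quotient is at least $b$. If it were greater, then $t^by = c + \mu z_{Y^\#}$ for some $y \in \g_{sc}$ and $\mu \in K$. Then $\mu\bar z \in t^b(\wedge^2 V)$, which forces $\mu = 0$ because $b \geq a$. This gives $c \in t^b\g_{sc}$, a contradiction.
\end{proof}

\section{Proofs of main results}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:u}]
Combine Propositions \ref{prop:usc} and \ref{prop:uhs}. In (i), the remaining isogeny types are covered by Lemmas \ref{lem:models} and \ref{lem:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:e}]
Combine Propositions \ref{prop:esc} and \ref{prop:ehs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Choose the basis of $V$ so that $x$ lies in the group $H$ of Lemma \ref{lem:levi}, or in its Lie algebra. The fundamental coweight centralized by $H$ is $\omega$. So we may take $\g_{hs} = \g_{Y^+}$ if $x$ is positive, and $\g_{hs} = \g_{Y^-}$ if $x$ is negative.

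If $\ell \equiv 2 \pmod 4$, then $[\g_{Y^+}] = [\g_{sc}]$ by Lemma \ref{lem:levi} (i) and (ii), and $\g_{Y^-}$ is dual to $\g_{Y^+}$.

Let $4 \mid \ell$. Then $[\g_{Y^-}] = [\wedge^2 V]$ by Lemma \ref{lem:levi} (iii). By Lemmas \ref{lem:uz} and \ref{lem:ez} we have $[\kk/K\bar z] = [\kk] - \Delta_{a'}$. Hence Lemma \ref{lem:levi} gives
\[ [\g_{Y^+}] = 2J_1 + [\kk] - \Delta_{a'} = [\g_{sc}] + \Delta_1 - \Delta_{a'}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
The dimension of $\g^x$ is the number of Jordan blocks, which is $N$ for $\wedge^2 V$ by \eqref{eq:count}. Adding $\Delta_h$ raises the number of blocks by one if $h = 1$, and leaves it unchanged otherwise.

A unipotent element is split exactly when $b = 0$, and a nilpotent element is split exactly when $b = 1$. For even $\ell$, we have $a' = 1$ exactly when $a = 1$, or when $x$ is unipotent, $a = 2$ and $\ell \equiv 2 \pmod 4$. In type $D_\ell$ the last case cannot occur for balanced $x$, since then $\ell/a$ is even. The corollary can now be read off from Theorems \ref{thm:u}, \ref{thm:e} and \ref{thm:split}.
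\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
The regular unipotent and regular nilpotent classes are $V(2\ell) \perp R$ and $D(\ell+1)$ in type $B_\ell$. In type $D_\ell$ they are $V(2\ell-2) \perp V(2)$ and $W_\ell(\ell)$; see \cite[Chapter 4]{LS}. The corresponding values of $N$ are $\ell+1$, $2\ell$, $\ell+2$ and $\ell + 2\lfloor \ell/2 \rfloor$.

None of these elements is split. In type $B_\ell$, and in type $D_\ell$ with $\ell$ even, $u$ is balanced and $e$ has $a > 1$. So no exception of Corollary \ref{cor:dim} applies. In type $D_\ell$ with $\ell$ odd, both elements fall under exception (ii).
\end{proof}

We finish with the derived subalgebra.

\begin{prop}\label{prop:derived}
Let $\ell \geq 3$, let $x$ be unipotent or nilpotent, and put $\g' = [\g,\g]$. If $G$ is simply connected, then $\g' = \g$. Otherwise $[\g']$ is as follows.
\begin{enumerate}[\normalfont (i)]
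\item If $G = \SO(V)$, or $G$ is adjoint of type $D_\ell$ with $\ell$ odd, then $[\g'] = [\wedge^2 V] - \Delta_a$.
\item If $G$ is adjoint of type $D_\ell$ with $\ell$ even, then $[\g'] = [\wedge^2 V] - \Delta_a - \Delta_{a'}$.
\item Let $G$ be a half-spin group. If $x$ is split and negative with $4 \mid \ell$, or split and positive with $\ell \equiv 2 \pmod 4$, then $[\g'] = [\wedge^2 V] - \Delta_a$. In all other cases $[\g'] = [\g_{sc}] - \Delta_{a'}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\ell \geq 3$, every root vector is up to sign a bracket of two root vectors. So $[L_Y,L_Y] = L_\Gamma$, and $\g'$ is the image of $\g_{sc} \to \g_Y$. The kernel of this map is spanned by the classes of the elements of $\Gamma \cap 2Y$.

Thus $\g' \cong \kk$ in (i), $\g' \cong \kk/K\bar z$ in (ii), and $\g' \cong \g_{sc}/Kz_Y$ in (iii). The formulas follow from Propositions \ref{prop:usc} and \ref{prop:esc} and Lemmas \ref{lem:uz} and \ref{lem:ez}. For split $x$ in (iii) we also use Lemma \ref{lem:levi} (i), noting that $z_Y = z+c$ in the two cases listed and $z_Y = z$ in the others.
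\end{proof}

\end{document}
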